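\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mx}[1]{#1^{\mathfrak{m}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Finitely presented inverse monoids in varieties]{Finitely presented inverse monoids and the word problem in varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Prompted by the recent solution of the word problem for free $F$-birestriction monoids, we study the word problem for finitely presented members of varieties of inverse and birestriction semigroups.

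We construct an infinite finitely presented inverse monoid satisfying $x^2=x^3$. It is $0$-$F$-inverse and its word problem is undecidable. More generally, any finitely many identities of an infinite finitely generated inverse semigroup with locally finite subgroups hold in such a monoid. It follows that a finitely based variety of inverse semigroups whose groups are locally finite has decidable word problem if and only if it is locally finite, and if and only if all the finitely presented inverse semigroups which lie in it are finite. We also prove that the word problem is undecidable in every variety of inverse, $F$-inverse, birestriction or $F$-birestriction monoids which contains the bicyclic monoid.
\end{abstract}
\maketitle

\section{Introduction}
The main tool for word problems in inverse semigroups, and in their non-regular relatives such as birestriction semigroups, is Stephen's construction of Sch\"utzenberger graphs \cite{S90}. Margolis, Meakin and Stephen \cite{MMS90} used it to solve the word problem for the free objects of the varieties $x^n=x^{n+1}$. More recently, Kudryavtseva and Lemut Furlani \cite{KLF} solved the word problem for the free objects of five varieties of $F$-birestriction monoids, by passing to inverse monoids whose Sch\"utzenberger graphs are finite. Behind such results stands a general question: in which varieties does the word problem stay decidable when finitely many defining relations are imposed?

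For varieties of semigroups this question was studied in depth by Sapir \cite{Sap88}; see the survey \cite{KS95}. For inverse semigroups, Meakin and Sapir \cite{MS96} proved that the word problem is undecidable in every variety which contains all inverse semigroups having $E$-unitary covers over abelian groups. This leaves out all periodic varieties. For these, the obvious sufficient condition for decidability is local finiteness, which Sapir \cite{Sap93} characterized, modulo groups, by identities involving Zimin words.

A closely related question is the Burnside problem for finite presentations. Ivanov-Pogodaev and Kanel-Belov \cite{IPKB} solved the Shevrin--Sapir problem by constructing an infinite finitely presented semigroup with $x^9=0$, and an infinite finitely presented periodic group was announced in \cite{OAI}. Neither construction gives an infinite finitely presented periodic inverse semigroup with trivial subgroups. Indeed, when a semigroup presentation is read as an inverse one, new elements such as $ab^{-1}$ appear, and their powers have to be controlled as well.

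In this paper we settle both questions for finitely based varieties of inverse semigroups whose groups are locally finite. We define finitely presented inverse monoids $S_K$ with undecidable word problem. For large $K$ they satisfy $x^2=x^3$, and they are $0$-$F$-inverse (see Theorem~\ref{th:burnside}). We prove that, for large $K$, the monoid $S_K$ lies in any given finitely based variety which contains an infinite finitely generated inverse semigroup with locally finite subgroups (see Theorem~\ref{th:main}). Consequently, a finitely based variety whose groups are locally finite is either locally finite, or contains a member which is finitely presented in the class of all inverse semigroups and has undecidable word problem (see Theorem~\ref{th:class}). The same monoids serve for birestriction semigroups (see Corollary~\ref{cor:birestr}).

A second construction needs no finite basis and works also in the enriched signatures of \cite{AKSz21,KLF}. It shows that the word problem is undecidable in every variety which contains the bicyclic monoid (see Theorem~\ref{th:bicyclic}). This strengthens the theorem of Meakin and Sapir. We do not classify the varieties which satisfy a Zimin identity and contain infinite finitely generated groups; that task includes the corresponding problem for varieties of groups.

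The Sch\"utzenberger graphs of $S_K$ are convex pieces of the triangular lattice in which every lattice line carries a digit. The plan of reading words as paths in an aperiodic tiling is that of \cite{IPKB}, where the main obstacle was also identified: a straight path offers no room in which local rules could detect that it is periodic. In \cite{IPKB} this is overcome by a specially built non-planar complex. We stay in the plane and make the path grow. Once the digits along a line have been verified on one scale, they determine enough parallel lines to verify them on the next scale. The labelling of lines by last non-zero digits is borrowed from the Sudoku puzzles of Greenfeld and Tao \cite{GT24}. The second construction adapts Monniaux's device of placing a computation on a parabola \cite{Mon17,Mon26}.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:zimin} describes what a Zimin identity and its failure imply. Sections~\ref{sec:hex} to~\ref{sec:word} construct the monoids $S_K$, and Section~\ref{sec:var} places them in varieties. Section~\ref{sec:bicyclic} deals with the bicyclic monoid. For background on inverse semigroups see \cite{Lawson,Petrich}.

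\section{Preliminaries}\label{sec:prelim}
\subsection{Inverse semigroups and Sch\"utzenberger graphs}
Inverse semigroups are algebras of signature $(\cdot,\,^{-1})$, and partial bijections act on the right. By Munn's theorem \cite{Munn}, two words are equal in the free inverse semigroup if and only if their Munn trees, with the initial and the terminal vertex, coincide.

Let $S$ be an inverse monoid with zero, with a fixed generating set, and let $s\neq 0$. Right multiplication defines an action of $S$ by partial bijections on the $\mathcal R$-class of $s$. The graph of this action is the {\em Sch\"utzenberger graph} of $s$. It is connected, $0$ acts on it as the empty map, and $s$ maps $ss^{-1}$ to $s$. Hence two elements of $S$ are equal if and only if they act in the same way on the Sch\"utzenberger graphs of all non-zero elements. We call $S$ {\em $0$-$F$-inverse} if for every $s\neq 0$ the set $\{t\colon t\geq s\}$ has a greatest element.

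\subsection{Birestriction and $F$-birestriction monoids}
We follow \cite{KLF}. Birestriction semigroups have signature $(\cdot,\,^*,\,^+)$. Every inverse semigroup is one, with $s^+=ss^{-1}$ and $s^*=s^{-1}s$. The elements $s^+$, called {\em projections}, form a semilattice, and $se=(se)^+s$ for every projection $e$. In an $F$-inverse or $F$-birestriction monoid each $\sigma$-class has a greatest element, and the map $s\mapsto\mx{s}$ which picks it out is added to the signature. Both classes are then varieties \cite{AKSz21,KLF}.

\subsection{The word problem in a variety}
The word problem is {\em decidable in} a variety $\V$ if it is decidable in each algebra which is finitely presented relative to $\V$. Without further qualification, a {\em finitely presented} inverse semigroup is one which is finitely presented in the class of all inverse semigroups. If it lies in $\V$, it is also finitely presented relative to $\V$. A finite presentation of an inverse monoid with zero becomes a finite inverse semigroup presentation when $1$ and $0$ are added as generators, with the evident relations.

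\section{Zimin identities}\label{sec:zimin}
The {\em Zimin words} are $Z_1=z_1$ and $Z_{n+1}=Z_nz_{n+1}Z_n$. For $n\geq 2$ write $Z_n=Z_n'z_1$. The {\em $n$-th Zimin identity} is
$$
(\zeta_n)\qquad Z_n'=Z_n'z_1z_1^{-1}.
$$
The next statement is due to Sapir \cite{Sap93}; see also \cite{MaS95}. We include the short proof.

\begin{proposition}\label{prop:sapir}
A finitely generated inverse semigroup $S$ which satisfies some $(\zeta_n)$ and has locally finite subgroups is finite.
\end{proposition}

\begin{proof}
Suppose $S$ is infinite and fix a finite generating set closed under inversion. The shortest representatives of elements of $S$ form an infinite language closed under factors. It therefore contains the set $L$ of factors of some uniformly recurrent infinite word.

By uniform recurrence and induction on $n$, there is $N$ such that each word in $L$ of length at least $N$ ends with a value of $Z_n$ in which $z_1$ is replaced by the last letter of the word. So $w=waa^{-1}$ whenever $a$ is a letter, $wa\in L$ and $|w|\geq N$. Hence $w\mathrel{\mathcal R}wv$ whenever $wv\in L$ and $|w|\geq N$. As $Z_n$ is a palindrome, the mirror image of $(\zeta_n)$ holds too. So, for a large enough $N$, also $w\mathrel{\mathcal L}vw$ whenever $vw\in L$ and $|w|\geq N$.

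Fix $w\in L$ of length $N$. Its consecutive occurrences give non-empty words $v_1,v_2,\dots$, from a finite set, such that each $wv_i$ ends with $w$ and all $wv_1\cdots v_k$ lie in $L$. Then $wv_i\mathrel{\mathcal H}w$, so the elements $g_i=w^{-1}wv_i$ lie in the maximal subgroup at $w^{-1}w$. They generate a finite group, and $wv_1\cdots v_k=wg_1\cdots g_k$. Thus two words in $L$ of different lengths are equal in $S$, a contradiction.
\end{proof}

Let $B_2^1$ be the monoid which consists of the identity map of $\{0,1\}$ and all partial bijections of this set of rank at most one.

\begin{lemma}\label{lem:brandt}
A variety $\V$ of inverse semigroups which does not satisfy $(\zeta_3)$ contains $B_2^1$.
\end{lemma}

\begin{proof}
Take $S\in\V$, represented by partial bijections, in which $(\zeta_3)$ fails. There are $x,y,z\in S$ and a point $P$ in the image of $xyxzxy$ but not in the domain of $x$. Put $e=y^{-1}y$ and $a=exzxy\in eSe$. Then $P$ lies in the image of $a$ but not in its domain, so $aa^{-1}\neq a^{-1}a$.

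Let $b=(a,a^{-1})$ in the monoid $eSe\times eSe$. The idempotents $bb^{-1}$ and $b^{-1}b$ are incomparable. So in the inverse submonoid generated by $b$, the Sch\"utzenberger graph of $b$ is a single edge from $bb^{-1}$ to $b$. The action on this graph maps the submonoid onto $B_2^1$.
\end{proof}

\begin{definition} (Nested families)
A {\em prefix replacement} on $\{0,1\}^m$ is a partial bijection $aw\mapsto bw$, where $a,b$ are fixed binary strings of the same length, possibly zero. Partial bijections $s_1,\dots,s_n$ of a finite set are {\em nested} if the set can be identified with a subset of some $\{0,1\}^m$ so that each $s_j$ is a restriction of a prefix replacement.
\end{definition}

\begin{proposition}\label{prop:nested}
Let $\V$ be a variety of inverse semigroups which satisfies no Zimin identity, and let $u=v$ be an identity of $\V$ in variables $y_1,\dots,y_n$. Then $u(s_1,\dots,s_n)=v(s_1,\dots,s_n)$ for every nested family $s_1,\dots,s_n$.
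\end{proposition}

\begin{proof}
Let $s_j$ be a restriction of $\bar s_j\colon a_jw\mapsto b_jw$, and put $k_j=|a_j|$. The maps $\bar s_j$ come from the coordinatewise action of $(B_2^1)^m$, so they satisfy $u=v$ by Lemma~\ref{lem:brandt}.

Suppose that $u(s_1,\dots,s_n)$ maps $P$ to $Q$ and $v(s_1,\dots,s_n)$ does not. In the graph of the maps $\bar s_j$, both $u$ and $v$ label paths from $P$ to $Q$. The second path must use an edge which the first does not use. Let it be the edge $a_1w_0\to b_1w_0$ of $\bar s_1$. Interchanging $0$ and $1$ in some coordinates, we may assume that $w_0=1\cdots 1$.

Put $N=m+2$. Draw the Munn tree of $Z_N$ on the vertices $0,1,\dots,2^N-1$. The edge from $c-1$ to $c$ has label $z_{i+1}$, where $2^i$ is the largest power of $2$ dividing $c$. For a binary string $c_1\cdots c_k$ put $[c_1\cdots c_k]=4\sum_i c_i2^{i-1}$. Define a substitution $\theta$ as follows.
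\begin{itemize}
\item For $j\neq 1$, $\theta(y_j)$ is $z_1z_1^{-1}$ followed by the label of the direct path from $[a_j]$ to $[b_j]$.
\item $\theta(y_1)$ is the label of the path which goes from $[a_1]$ up to $2^{k_1+2}-1$ and then back to $[b_1]$.
\end{itemize}
The labels on $[0,2^{k_j+2}-1]$ are preserved under translation by multiples of $2^{k_j+2}$. So $\theta(y_j)$ labels a path from $[a_jw]$ to $[b_jw]$ for every $w$. This path visits the last vertex $2^N-1$ exactly when $j=1$ and $w=w_0$.

Therefore $\theta(u)$ and $\theta(v)$ label paths starting at $[P]$, and only the second one visits the last vertex. Let $\pi$ be the label of the direct path from $0$ to $[P]$. By Munn's theorem,
$$
\pi\theta(u)\theta(u)^{-1}\pi^{-1}Z_N'=Z_N'\quad\text{and}\quad \pi\theta(v)\theta(v)^{-1}\pi^{-1}Z_N'=Z_N'z_1z_1^{-1}.
$$
So $\V$ satisfies $(\zeta_N)$, contrary to the assumption.
\end{proof}

\section{Hexagonal presentations}\label{sec:hex}
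\subsection{Hexagons and patterns}
Let $\Lambda=\{x\in\Z^3\colon x_1+x_2+x_3=0\}$ be the triangular lattice, and let $\eps_1,\eps_2,\eps_3$ be the standard basis of $\Z^3$. The six vectors $\eps_i-\eps_j$, $i\neq j$, are called {\em steps}. Two points are adjacent if they differ by a step. A point is {\em between} $P$ and $Q$ if each of its coordinates is between the corresponding coordinates of $P$ and $Q$.

Fix a positive integer $K$ coprime to $10$. A {\em digit} is a non-zero element of $\Z/10\Z$. A {\em colour} is a tuple $\alpha=(\alpha_0;\alpha_1,\alpha_2,\alpha_3)$, where $\alpha_0\in\Lambda/K\Lambda$ and $\alpha_1,\alpha_2,\alpha_3$ are digits. If $d$ is a step which leaves the coordinate $l$ unchanged, the triple $(\alpha,d,\beta)$ is {\em admissible} when $\beta_0=\alpha_0+d$ and $\beta_l=\alpha_l$. We also use a finite set of {\em marks}, which will be specified later.

\begin{definition} (Hexagons and patterns)
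A {\em hexagon} is a set $\{x\in\Lambda\colon x_i\in I_i,\ i=1,2,3\}$, where the $I_i$ are possibly infinite intervals, together with the following data. Each $I_i$ carries a word $w_i$, that is, a map from $I_i$ to the digits. The point $x$ has colour $(x+\kappa;w_1(x_1),w_2(x_2),w_3(x_3))$, for a fixed $\kappa\in\Lambda/K\Lambda$. Each point carries a set of marks.

A {\em pattern} is a finite connected subset of a hexagon, with its colours, some of its marks and a base point. It {\em occurs} at a point $P$ of another hexagon if its translate based at $P$ lies in that hexagon, with the same colours and at least the same marks.
\end{definition}

We take as generators all marks $\mu$, a letter $p_\alpha$ for each colour, and a letter $t(\alpha,d,\beta)$ for each admissible triple. They act on any hexagon. The letters $\mu$ and $p_\alpha$ fix the points with that mark or colour, and $t(\alpha,d,\beta)$ maps $P$ to $P+d$ when these points have colours $\alpha$ and $\beta$. For a pattern $\Pi$, choose a closed walk from the base point through all its points. Let $e_\Pi$ be the word which spells this walk, including the colours and marks of the points. On a hexagon, $e_\Pi$ acts as the identity map of the set of points at which $\Pi$ occurs.

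A {\em rule} is a relation $e_\Pi=e_\Pi e_{\Pi'}$ or $e_\Pi=0$. We state rules by their meaning in a hexagon: wherever $\Pi$ occurs so does $\Pi'$, or $\Pi$ is forbidden.

\begin{definition} (Hexagonal presentations)
A presentation of an inverse monoid with zero on the above generators is {\em hexagonal} if it consists of finitely many rules and the following relations.
\begin{itemize}
\item[(H1)] The letters $\mu$ and $p_\alpha$ are idempotent, and $p_\alpha p_\beta=0$ for $\alpha\neq\beta$. Further, $t(\alpha,d,\beta)=p_\alpha t(\alpha,d,\beta)p_\beta$, $t(\alpha,d,\beta)^{-1}=t(\beta,-d,\alpha)$, and $t(\alpha,d,\beta)^{-1}t(\alpha,d,\gamma)=0$ for $\beta\neq\gamma$.
\item[(H2)] If $d+d'$ is a step, then $t(\alpha,d,\beta)t(\beta,d',\gamma)\leq t(\alpha,d+d',\gamma)$. The right-hand side is read as $0$ if the triple is not admissible.
\item[(H3)] If $d-d'$ is a step, then $t(\alpha,d,\beta)t(\beta,d',\gamma)=t(\alpha,d',\beta')t(\beta',d,\gamma)$. Here $\beta'$ is the unique colour which makes the right-hand triples admissible and has $\beta'_i=\beta_i$ for the coordinate $i$ changed by both $d$ and $d'$.
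\end{itemize}
\end{definition}

Relations (H1)--(H3) hold for the action on any hexagon whose underlying set is all of $\Lambda$.

\subsection{The Sch\"utzenberger graphs}
Let $S$ be given by a hexagonal presentation. The {\em displacement} of a word is the sum of the steps of its letters. Each defining relation either preserves displacement or has $0$ as one side. So every non-zero $s\in S$ has a well defined displacement $\delta(s)\in\Lambda$. We call $\delta(P)$ the {\em position} of a vertex $P$ of a Sch\"utzenberger graph. A vertex has colour $\alpha$ if $p_\alpha$ fixes it, and similarly for marks.

\begin{proposition}\label{prop:hex}
Let $\Gamma$ be the Sch\"utzenberger graph of a non-zero element of $S$. Either $\Gamma$ is a single vertex without a colour, or the positions identify $\Gamma$ with a hexagon in which every value in $I_i$ is the $i$-th coordinate of some point. Moreover, $S$ is $0$-$F$-inverse.
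\end{proposition}

\begin{proof}
Suppose $\Gamma$ is not a single vertex without a colour. By (H1), each vertex has exactly one colour and is left by at most one edge in each direction. Call a path {\em monotone} if any two of its steps are equal or make an angle of $60^\circ$. Such a path uses at most two different steps, and each coordinate changes monotonically along it.

Every path can be converted into a monotone one with the same ends, without decreasing the value of its label in $S$. To see this, first delete the idempotent letters. If the path is not monotone, choose two steps at an angle of at least $120^\circ$ which are as close to each other along the path as possible. By (H3), the first can be moved next to the second. Then they either cancel or are replaced by one step using (H2). The claim follows by induction on the length.

It follows that vertices with the same position coincide, and that vertices with adjacent positions are joined by an edge. Vertices with the same $i$-th coordinate are joined by a path along which this coordinate is constant, so they have the same $i$-th digit. Thus $\Gamma$ is a subset of $\Lambda$, coloured as in a hexagon. Reordering the steps of a monotone path by (H3), we see that $\Gamma$ contains every point between two of its points.

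Let $I_i$ be the interval of $i$-th coordinates of points of $\Gamma$. Suppose that $z\in\Lambda\setminus\Gamma$ has $z_i\in I_i$ for all $i$. Let $P\in\Gamma$ be nearest to $z$ in the $\ell^1$-metric. After renumbering, $z_1>P_1$ and $z_3<P_3$. Some point $P+\eps_1-\eps_j$ lies between $P$ and a point of $\Gamma$ with first coordinate $z_1$, so it is in $\Gamma$. Similarly, some point $P+\eps_l-\eps_3$ is in $\Gamma$. The point $P+\eps_1-\eps_3$ is one of these two or, when $j=l=2$, lies between them. So it is in $\Gamma$, and it is nearer to $z$ than $P$ is. This contradiction shows that $\Gamma$ is a hexagon.

Finally, let $s\neq0$. By (H3), all monotone paths from $ss^{-1}$ to $s$ in the Sch\"utzenberger graph of $s$ have the same value $m$ in $S$, where $m=1$ for the empty path. Every $t\geq s$, including $s$, labels a path between these vertices, so $t\leq m$.
\end{proof}

From now on, a {\em hexagon of $S$} means a Sch\"utzenberger graph of the second kind. It obeys all the rules of the presentation.

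\section{Rules which exclude repetitions}\label{sec:digits}
\subsection{Last non-zero digits}
If $z=10^jz'$ with $10\nmid z'$, let $\lambda(z)$ be the residue of $z'$ modulo $10$. Put $\lambda(0)=5$. Then $\lambda(10z)=\lambda(z)$ and $\lambda(-z)=-\lambda(z)$ for all $z\in\Z$. The {\em standard plane} is the hexagon with $I_i=\Z$, $w_i=\lambda$ and $\kappa=0$; its marks will be chosen as we go.

For $z=10^jz'$ as above and $s=\lambda(z)$, we have
\begin{equation}\label{eq:table}
(\lambda(y),\lambda(y+z))=
\begin{cases}
\text{two equal digits}, & 10^j\nmid y,\\
(t,t+s), & y=10^jt,\ t\not\equiv 0,-s \pmod{10},\\
(\ast,s), & y=10^jt,\ t\equiv 0\pmod{10},\\
(-s,\ast), & y=10^jt,\ t\equiv -s\pmod{10}.
\end{cases}
\end{equation}
Only the entries marked $\ast$ are values of $\lambda$ at multiples of $10^{j+1}$. We call the pairs in the second line {\em generic}.

\begin{definition} (Regular words)
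A word $u$ on an interval $J$ is {\em $k$-regular with centre} $a\in\Z$ if $u(x)=\lambda(x-a)$ for all $x\in J$ with $10^{k+1}\nmid x-a$. This condition depends only on $a$ modulo $10^{k+1}$.
\end{definition}

\begin{lemma}\label{lem:patch}\mbox{}
\begin{enumerate}
\item If $|J|\geq 3\cdot10^k$, the centre of a $k$-regular word on $J$ is unique modulo $10^{k+1}$.
\item If $|J|>3\cdot10^k$ and $u$ is $k$-regular on every subinterval with $3\cdot10^k+1$ points, then $u$ is $k$-regular on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,a'$ be centres with $a\equiv a'\pmod{10^j}$, where $j\leq k$. The interval $J$ contains three consecutive points of the class $a+10^j\Z$. One of them, $x$, is congruent to neither $a$ nor $a'$ modulo $10^{j+1}$. Then $\lambda(x-a)=\lambda(x-a')$ gives $a\equiv a'\pmod{10^{j+1}}$. This proves (1) by induction, and (2) follows by applying (1) to the overlaps.
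\end{proof}

\subsection{The digit rules}
We use coordinates $(x,y)=(x_1,x_2)$ and put
$$
f=w_1,\qquad h=w_2,\qquad g(z)=-w_3(-z).
$$
The point $(x,y)$ lies in the hexagon if and only if $x\in I_1$, $y\in I_2$ and $x+y\in -I_3$. Its colour shows $f(x)$, $h(y)$ and $g(x+y)$. In the standard plane, $f=g=h=\lambda$.

The points $(x,c)$ of a hexagon form its {\em row} $c$. The colours of a segment $x'\leq x\leq x''$ of this row determine three sequences of pairs of digits:
$$
\bigl(f(x),g(x+c)\bigr)_{x'\leq x\leq x''},\quad \bigl(f(x),g(x+c+1)\bigr)_{x'\leq x<x''},\quad \bigl(f(x),g(x+c-1)\bigr)_{x'<x\leq x''}.
$$
Delete from them all pairs of two equal digits. What remains is the {\em reading}, the {\em upper reading} and the {\em lower reading} of the segment. The {\em difference} of a pair is its second entry minus its first. For digits $\varphi,\psi$ define the {\em block}
$$
B(\varphi,\psi)=(9,1)\,(\varphi,2)\,(1,3)(2,4)(3,5)(4,6)(5,7)(6,8)(7,9)\,(8,\psi),
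$$
where $(\varphi,2)$ is omitted if $\varphi=2$, and $(8,\psi)$ is omitted if $\psi=8$. We shall enforce the following conditions, together with their images under all permutations of the three coordinates.
\begin{itemize}
\item[(D1)] On any four consecutive points of a row, the values of $f$ form a $0$-regular word, and so do the values of $g$.
\item[(D2)] If the upper reading of a segment of row $c$ has three consecutive pairs with the same difference $s$, then $c+1\in I_2$ and $h(c+1)=s$. The same holds for the lower reading and $c-1$.
\item[(D3)] If the reading of a segment contains $B(\varphi_1,\psi_1)\cdots B(\varphi_4,\psi_4)(9,1)$, then $\varphi_1\cdots\varphi_4$ and $\psi_1\cdots\psi_4$ are $0$-regular.
\end{itemize}

Condition (D1) forbids finitely many patterns. The other two concern segments of unbounded length, and we enforce them with marks. For each $s$, the segments satisfying the hypothesis of either part of (D2) are recognized by a finite automaton which reads their edges from left to right. So are the segments violating (D3). We introduce a mark for each state of each automaton, and the following rules.
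\begin{itemize}
\item Every point carries the initial states.
\item If $(x,c)$ carries a state and $(x+1,c)$ exists, then $(x+1,c)$ carries the state reached by reading this edge.
\item Accepting states of the automaton for (D3) are forbidden.
\item If $(x,c)$ exists and $(x+1,c)$ carries an accepting state of an automaton for (D2), then $(x,c+1)$, respectively $(x+1,c-1)$, exists and has second digit $s$. The rest of its colour is determined by the two given points.
\end{itemize}
We refer to all of these, for all permutations of the coordinates, as the {\em digit rules}. Any hexagon which obeys them satisfies (D1)--(D3).

\begin{lemma}\label{lem:sound}
Let each point of the standard plane carry exactly those states which the automata reach on segments ending there. Then the standard plane obeys the digit rules.
\end{lemma}

\begin{proof}
By symmetry it is enough to check (D1)--(D3) as stated, and (D1) is clear. All three kinds of readings are factors of sequences $(\lambda(x),\lambda(x+z))_{x\in\Z}$ with the pairs of equal digits deleted. For $z=0$ nothing remains. For $z\neq0$, by \eqref{eq:table}, one of any three consecutive pairs is generic and so has difference $\lambda(z)$. This gives (D2).

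Under the hypothesis of (D3), the same argument shows that $\lambda(z)=2$. Write $z=10^jz'$ with $10\nmid z'$. By \eqref{eq:table}, the whole sequence is the concatenation of the blocks $B(\lambda(m),\lambda(m+m_0))$, $m\in\Z$, where $m_0=(8+z')/10$. The pair $(9,1)$ occurs only at the beginnings of blocks, and a block determines its two parameters. So the $\varphi_i$ are consecutive values of $\lambda$, as are the $\psi_i$.
\end{proof}

\subsection{Every hexagon is regular}
Let $S$ be given by a hexagonal presentation which includes the digit rules, and let $\Gamma$ be a hexagon of $S$. For an interval $J$ put $J[M]=\{x\colon [x-M,x+M]\subseteq J\}$. The following lemma is the core of the construction.

\begin{lemma}\label{lem:core}
Suppose that a row of $\Gamma$ contains a segment whose first coordinates form the finite interval $J$. Then $f$ is $k$-regular on $J[100\cdot10^k]$ for every $k\geq0$.
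\end{lemma}

\begin{proof}
Translate the coordinates so that this is row $0$. Then $f$ and $g$ are both defined on $J$, and we prove the statement for both by induction on $k$. The case $k=0$ follows from (D1) and Lemma~\ref{lem:patch}.

Put $q=10^k$. Suppose that $f$ and $g$ are $k$-regular on $J[100q]$, with centres $a$ and $b$. We may assume that $J[1000q]$ is non-empty, so that $|J|>2000q$. Put $J'=J[110q]$ and $z(c)=c+a-b$. If $|c|\leq10q$ and $c\in I_2$, then row $c$ contains a segment over $J'$. If $|c|\leq 10q$ and $10q\nmid z(c)$, then for $x\in J'$ the pair $(f(x),g(x+c))$ is described by \eqref{eq:table}, with $y=x-a$ and $z=z(c)$. Only the entries $\ast$ are unknown.

{\em Step 1: growth.} Choose $c_0$ with $c_0\leq0<c_0+10q$ and $10q\mid z(c_0)$, and put $c_1=c_0+2q$. Every $c\neq0$ from $0$ to $c_1$ inclusive lies strictly between $c_0$ and $c_0+10q$. So $|c|<10q$ and $10q\nmid z(c)$.

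Going through these values from $0$ towards $c_1$, we show that each is in $I_2$. Suppose the previous value is in $I_2$. The upper or lower reading of its segment over $J'$ is formed from the pairs $(f(x),g(x+c))$. Eight residues modulo $10$ give generic pairs, and they form at most two runs. So this reading has three consecutive generic pairs, and (D2) gives $c\in I_2$. Hence $c_1\in I_2$.

{\em Step 2: verification.} We have $z(c_1)\equiv2q\pmod{10q}$. By \eqref{eq:table}, the reading of row $c_1$ over $J'$ consists, apart from its two ends, of the blocks $B(\varphi_m,\psi_m)$, where
$$
\varphi_m=f(a+10qm),\qquad \psi_m=g(a+10qm+8q+c_1).
$$
Let $M$ be the interval of those $m$ for which $a+10qm\in J[200q]$. It has more than four points. For $m\in M$, the $m$-th block and the pair $(9,1)$ after it lie in this reading. By (D3) and Lemma~\ref{lem:patch}, the words $m\mapsto\varphi_m$ and $m\mapsto\psi_m$ are $0$-regular on $M$.

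If the first has centre $m_0$, then $f$ is $(k+1)$-regular on $J[1000q]$, with centre $a+10qm_0$. The points $a+10qm+8q+c_1$, $m\in M$, are congruent to $b$ modulo $10q$, and they include all such points of $J[1000q]$. So $g$ is $(k+1)$-regular there as well.
\end{proof}

\begin{lemma}\label{lem:global}
Let $q=10^k$. If $I_i[400q]$ has more than $3q$ points, then $w_i$ is $k$-regular on it.
\end{lemma}

\begin{proof}
Let $i=1$. By Lemma~\ref{lem:patch}, it is enough to consider a subinterval $W$ with $3q+1$ points. Extend it by $100q$ on each side to $J=[r,r+L]$, where $L=203q$. Since $[r-L,r+2L]\subseteq I_1$, there are $P,Q\in\Gamma$ with $P_1=r-L$ and $Q-P=(3L,-A,-B)$. By symmetry, let $A\geq B$. Put $\beta=\min(\max(B,0),L)$. Then $0\leq L-\beta$ and $2L-\beta\leq A$. So the points
$$
P+\beta(\eps_1-\eps_3)+\alpha(\eps_1-\eps_2),\qquad L-\beta\leq\alpha\leq2L-\beta,
$$
lie between $P$ and $Q$. They form a straight segment of $\Gamma$ over $J$. Lemma~\ref{lem:core}, with the last two coordinates interchanged, shows that $w_1$ is $k$-regular on $W=J[100q]$.
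\end{proof}

For $d\in\Lambda$ write $|d|=\max_i|d_i|$.

\begin{proposition}\label{prop:repeat}
Let $s\in S$ be non-zero with $\delta(s)\neq0$, and let $k\geq 0$ be the least integer with $|\delta(s)|<2000\cdot10^k$. In each hexagon of $S$, all points of the domain of $s$ are congruent modulo $10^kK\Lambda$.
\end{proposition}

\begin{proof}
Let $P$ and $P'$ be in the domain, and put $d=\delta(s)$. A word for $s$ labels paths from $P$ and from $P'$ with the same steps and colours. In particular, $P\equiv P'$ modulo $K\Lambda$, which settles the case $k=0$.

Let $k\geq1$ and $q=10^{k-1}$. Since $|d|\geq2000q$, there are two indices $i$ with $|d_i|\geq1000q$. For each of them, $w_i(P_i+t)=w_i(P'_i+t)$ for all $t$ between $0$ and $d_i$. Discarding $400q$ values of $t$ at each end, we obtain two equal factors of $w_i$ inside $I_i[400q]$, each of length more than $200q$. By Lemmas~\ref{lem:global} and~\ref{lem:patch}(1), $P_i\equiv P'_i\pmod{10^k}$. The third coordinates are then congruent too, and it remains to recall that $K$ is coprime to $10$.
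\end{proof}

\section{The word problem for $S_K$ is undecidable}\label{sec:word}
We add two more groups of rules, in the coordinates $(x,y)$ only. The first makes a suitable finite pattern grow into a quadrant. It uses new marks $\rho_0,\dots,\rho_9,\xi,\eta$.
\begin{itemize}
\item[(G1)] If $(x,y)$ carries $\rho_j$ with $j\neq9$ and $(x+1,y-1)$ exists, then $(x+1,y)$ exists, carries $\rho_{j+1}$, and $g(x+y+1)=j+1$.
\item[(G2)] If $(x,y)$ carries $\rho_9$ and $(x-1,y+1)$ exists, then $(x,y+1)$ exists, carries $\rho_0$, and $g(x+y+1)=h(y+1)$.
\item[(G3)] If $(x,y)$ carries $\xi$ and $(x,y+1)$ exists, then $(x+1,y)$ exists, carries $\xi$, and $f(x+1)=g(x+y+1)$.
\item[(G4)] If $(x,y)$ carries $\eta$ and $(x+1,y)$ exists, then $(x,y+1)$ exists, carries $\eta$, and $h(y+1)=g(x+y+1)$.
\end{itemize}
In each case the colour of the new point is determined by the two given ones, so these are rules in our sense.

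In the standard plane, put $\xi$ at the points $(x,0)$ with $x\geq0$, and $\eta$ at the points $(0,y)$ with $y\geq0$. For $n\geq10$ put $\rho_{n\bmod 10}$ at $R_n=(n-\lfloor n/10\rfloor,\lfloor n/10\rfloor)$. Then (G1)--(G4) hold; for (G2) this is the equality $\lambda(10c)=\lambda(c)$. Let $T_n$ be the pattern formed by the triangle $x,y\geq0$, $x+y\leq n$ of the standard plane, with these marks and the base point $(0,0)$.

\begin{lemma}\label{lem:grow}
Let $n\geq10$. If $T_n$ occurs at a point of a hexagon which obeys {\rm (G1)--(G4)}, then so does $T_{n+1}$.
\end{lemma}

\begin{proof}
Take this point as the origin. Rule (G1) or (G2), applied at $R_n$, produces $R_{n+1}$ with its mark and gives $g(n+1)=\lambda(n+1)$. As we are in a hexagon, $(n,1)$ and $(1,n)$ exist. Now (G3) and (G4) produce $(n+1,0)$ and $(0,n+1)$ with their marks, and give $f(n+1)=h(n+1)=\lambda(n+1)$. The remaining points of $T_{n+1}$ then exist and have the right colours.
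\end{proof}

Fix a deterministic Turing machine with a one-way infinite tape and undecidable halting problem. Write its configurations in the usual way as infinite words $\#\sigma_1\sigma_2\cdots$ over a finite alphabet $\Sigma$, with almost all letters blank. The end marker $\#$ occurs only at position $0$. The letter at position $x\geq1$ of the next configuration is $F(\sigma_{x-1},\sigma_x,\sigma_{x+1})$, for a fixed map $F$. The machine halts when one of certain {\em halting letters} appears. We add the letters of $\Sigma$ and a letter $\omega$ as marks, with the following rules.
\begin{itemize}
\item[(M1)] If $(x,y)$ carries $\omega$, then it carries the blank. If in addition $(x+1,y)$ exists, then $(x+1,y)$ carries $\omega$.
\item[(M2)] If $(x,y)$ carries $\#$ and $(x,y+1)$ exists, then $(x,y+1)$ carries $\#$.
\item[(M3)] If $(x-1,y),(x,y),(x+1,y)$ carry $\sigma,\sigma',\sigma''\in\Sigma$ and $(x,y+1)$ exists, then $(x,y+1)$ carries $F(\sigma,\sigma',\sigma'')$.
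\item[(M4)] Halting letters are forbidden.
\end{itemize}

\begin{definition} (The monoid $S_K$)
Let $S_K$ be the inverse monoid with zero given by the hexagonal presentation whose rules are the digit rules, (G1)--(G4) and (M1)--(M4).
\end{definition}

\begin{proposition}\label{prop:undec}
The word problem for $S_K$ is undecidable. In particular, $S_K$ is infinite.
\end{proposition}

\begin{proof}
Given an initial configuration, choose $n\geq10$ such that it is blank from position $n$ on. Let $\Pi$ be the pattern $T_n$ with the first $n+1$ letters of the configuration as marks on row $0$, and with $\omega$ at $(n,0)$. We show that $e_\Pi=0$ if and only if the machine halts.

If $e_\Pi\neq0$, then $\Pi$ occurs in the Sch\"utzenberger graph of $e_\Pi$, which is a hexagon. By Lemma~\ref{lem:grow}, this hexagon contains the quadrant $x,y\geq0$. By (M1)--(M3), row $y$ carries the configuration at time $y$. By (M4), the machine does not halt.

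Conversely, suppose it does not halt. In the standard plane, with the marks chosen so far, write the configuration at time $y$ on the points $(x,y)$, $x\geq0$. Put $\omega$ at the points $(x,0)$ with $x\geq n$. All the rules hold, the digit rules by Lemma~\ref{lem:sound}. So $S_K$ acts on this plane, with $0$ acting as the empty map. Since $e_\Pi$ fixes the origin, $e_\Pi\neq0$.
\end{proof}

\section{Varieties of inverse semigroups}\label{sec:var}
\subsection{The identities of $S_K$}
\begin{theorem}\label{th:burnside}
Let $K>2000$ be coprime to $10$. Then $S_K$ is an infinite finitely presented $0$-$F$-inverse monoid with undecidable word problem, in which every element is idempotent or has square zero. In particular, it satisfies $x^2=x^3$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:hex} and~\ref{prop:undec}, only the claim about squares remains. Let $s\neq0$. If $\delta(s)=0$, then $s$ acts as a partial identity on every Sch\"utzenberger graph, so it is idempotent. Otherwise, take $k$ as in Proposition~\ref{prop:repeat}. Since $0<|\delta(s)|<10^kK$, the domain of $s$ never contains both $P$ and $P+\delta(s)$. Hence $s^2=0$.
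\end{proof}

An $F$-inverse monoid satisfying $x^2=x^3$ is a semilattice, so `$0$-$F$-inverse' cannot be replaced by `$F$-inverse' here.

\begin{lemma}\label{lem:cut}
Let $K>2000n$ and $s_1,\dots,s_n\in S_K$. Let $\Omega$ be a finite set of vertices in the Sch\"utzenberger graph of a non-zero element. Then the partial bijections of $\Omega$ induced by $s_1,\dots,s_n$ are nested.
\end{lemma}

\begin{proof}
Elements which induce partial identities, including the empty map, are restrictions of the replacement of the empty prefix. So we may ignore them, and assume that the graph is a hexagon. Each remaining $s_j$ is a partial translation by $d_j=\delta(s_j)\neq0$. By Proposition~\ref{prop:repeat}, its domain lies in one class modulo $N_j\Lambda$, where $N_j=10^{k_j}K$ and $|d_j|/N_j<2000/K$.

Fix $i\in\{1,2\}$ and let $N$ be the largest $N_j$. For an offset $o$, cut $\Z$ into the intervals $[o+lN_j,o+(l+1)N_j)$, $l\in\Z$. Call $o$ {\em bad for $j$} if $s_j$ moves the $i$-th coordinate of a point of its domain into a different interval. This does not depend on the point. The proportion of offsets modulo $N$ which are bad for $j$ is at most $|d_j|/N_j<1/n$. So some offset is bad for no $j$. Translating, we may assume that the offset $0$ has this property for $i=1$ and $i=2$, and that these two coordinates are non-negative on $\Omega$.

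Write each of the two coordinates as its residue modulo $K$, followed by the decimal digits of its quotient by $K$. List the digits from the least significant one, up to a fixed length. This represents the points of $\Omega$ by sequences of pairs. By the choice of offsets, $s_j$ replaces one fixed sequence of the first $k_j+1$ pairs by another and leaves the other pairs unchanged. It remains to encode pairs by binary strings of a fixed length.
\end{proof}

\begin{theorem}\label{th:main}
For a finitely based variety $\V$ of inverse semigroups the following statements are equivalent:
\begin{enumerate}
\item $\V$ satisfies no Zimin identity.
\item $\V$ contains $S_K$ for all sufficiently large $K$ coprime to $10$.
\item $\V$ contains a finitely presented inverse semigroup with trivial subgroups and undecidable word problem.
\item $\V$ contains an infinite finitely generated inverse semigroup with locally finite subgroups.
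\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\V$ be defined by identities in $n$ variables, and let $u=v$ be one of them. Take $K>2000n$ and $s_1,\dots,s_n\in S_K$. Suppose that $u(s_1,\dots,s_n)$ maps $P$ to $Q$ in the Sch\"utzenberger graph of a non-zero element. Let $\Omega$ be the finite set of images of $P$ under the prefixes of $u$, including $P$. By Lemma~\ref{lem:cut} and Proposition~\ref{prop:nested}, the partial bijections induced on $\Omega$ satisfy $u=v$. So $v(s_1,\dots,s_n)$ also maps $P$ to $Q$. By symmetry, the two elements act in the same way on all these graphs, and hence are equal.

The implication $(2)\Rightarrow(3)$ follows from Theorem~\ref{th:burnside}, and $(3)\Rightarrow(4)$ is clear. Finally, $(4)\Rightarrow(1)$ is Proposition~\ref{prop:sapir}.
\end{proof}

\subsection{Varieties with decidable word problem}
In the next statement, the equivalence of (1) and (2) is Sapir's theorem \cite{Sap93}.

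\begin{theorem}\label{th:class}
Let $\V$ be a finitely based variety of inverse semigroups in which all groups are locally finite. The following statements are equivalent:
\begin{enumerate}
\item $\V$ satisfies a Zimin identity.
\item $\V$ is locally finite.
\item The word problem is decidable in $\V$.
\item Every finitely presented inverse semigroup which lies in $\V$ is finite.
\item Every finitely presented inverse semigroup which lies in $\V$ has decidable word problem.
\end{enumerate}
The implications $(3)\Rightarrow(1)$, $(4)\Rightarrow(1)$ and $(5)\Rightarrow(1)$ hold without the assumption on groups.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:sapir} gives $(1)\Rightarrow(2)$. Clearly, (2) implies (3) and (4), and each of these implies (5). Theorem~\ref{th:main} gives $(5)\Rightarrow(1)$.
\end{proof}

For example, the word problem is undecidable in the variety $x^n=x^{n+1}$ for every $n\geq2$, although it is decidable in the free objects of this variety \cite{MMS90}.

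\begin{corollary}\label{cor:birestr}
Let $\mathbf W$ be a finitely based variety of birestriction semigroups which contains an infinite finitely generated inverse semigroup with locally finite subgroups. Then $\mathbf W$ contains a finitely presented birestriction semigroup with undecidable word problem which satisfies $x^2=x^3$.
\end{corollary}

\begin{proof}
The inverse semigroups in $\mathbf W$ form a finitely based variety, so $S_K\in\mathbf W$ for large $K$ by Theorem~\ref{th:main}. It remains to present $S_K$ as a birestriction semigroup. Take a finite inverse semigroup presentation, replace each letter $a^{-1}$ by a new generator $a'$, and add the relations
$$
aa'=a^+=(a')^*,\qquad a'a=a^*=(a')^+.
$$
In any birestriction semigroup, the elements $a$ for which such an $a'$ exists form an inverse semigroup containing the projections, with $a^{-1}=a'$; see \cite{KL17}. So the birestriction semigroup just presented is inverse, and it is isomorphic to $S_K$.
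\end{proof}

\section{Varieties containing the bicyclic monoid}\label{sec:bicyclic}
We view the bicyclic monoid $\mathcal B$ as the monoid of partial translations of $\N=\{0,1,\dots\}$ whose domains are half-lines. It is $F$-inverse. Call a subset of $\Z^n$ {\em convex} if it is an intersection of a family of half-spaces $\{z\colon\ell(z)\geq k\}$, where $\ell\colon\Z^n\to\Z$ is linear. Let $\mathcal C_n$ be the set of pairs $(X,g)$, with $X$ convex and $g\in\Z^n$, and put
$$
(X,g)(Y,h)=(X\cap(Y-g),g+h).
$$
This is an $F$-inverse monoid with $\mx{(X,g)}=(\Z^n,g)$. It is perfect, that is, it satisfies $\mx{x}\mx{y}=\mx{(xy)}$. Throughout this section, $\V$ is a variety of inverse semigroups, or of inverse, $F$-inverse, birestriction or $F$-birestriction monoids.

\begin{lemma}\label{lem:convex}
If $\V$ contains $\mathcal B$ or $\mathcal C_1$, then it contains $\mathcal C_n$ for all $n$.
\end{lemma}

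\begin{proof}
Assign $(X_j,g_j)$ to the $j$-th variable. By induction on terms, a term $u$ takes the value $(\bigcap(X_j-h),g_u)$. Here $g_u$ and the shifts $h$ are integer combinations of $g_1,g_2,\dots$, and $(j,h)$ runs over a finite list which depends only on $u$.

Suppose $u=v$ fails in $\mathcal C_n$ under this assignment. If $g_u\neq g_v$, it fails in $\Z$, which is a quotient of both $\mathcal B$ and $\mathcal C_1$. Otherwise, we may assume that some $z$ lies in the first component of $u$, while $z+h\notin X_j$ for some $(j,h)$ in the list of $v$. Choose a half-space $\{\ell\geq k\}$ which contains $X_j$ but not $z+h$. In $\mathcal C_1$, assign $([k,\infty),\ell(g_j))$ to the $j$-th variable and $(\Z,\ell(g_i))$ to the others. Then $\ell(z)$ lies in the first component of $u$ but not of $v$, so $u=v$ fails in $\mathcal C_1$.

Evaluating $u$ and $v$ at $\ell(z)$ involves only finitely many integers. Add the same large integer to $k$ and to $\ell(z)$, so that all of them become non-negative. Restricting the partial translations to $\N$, we see that $u=v$ fails in $\mathcal B$.
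\end{proof}

Fix a deterministic two-counter machine for which halting on the input $(m,0)$ is undecidable \cite{Minsky}. Each instruction has a source state $r$, a target state $r'$, a guard and an increment $v\in\{-1,0,1\}^2$. The guard is $c_i=0$, $c_i\geq1$ or empty, and counter $i$ is decreased only under the guard $c_i\geq1$. Let $r_0$ be the initial state and $r_1$ the halting state. Write points of $\Z^4$ as $(t,y,c)$ with $c\in\Z^2$. Consider the following conditions on subsets $H$ and $X_r$ of $\Z^4$, where $r$ runs over the states.
\begin{itemize}
\item[(C1)] For each instruction, if $(t,y,c)\in X_r$ and $c$ satisfies the guard, then $(t+1,y+2t+1,c+v)\in X_{r'}$.
\item[(C2)] If $(t,y,c)\in X_{r_1}$, then $(t,y,0,0)\in H$.
\item[(C3)] If $(t,y,c)\in H$, then $(t-1,y-2t+1,c)\in H$.
\end{itemize}
All these maps preserve the {\em defect} $y-t^2$. The use of the defect to tell true configurations from convex combinations of them follows Monniaux \cite{Mon17,Mon26}.

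\begin{lemma}\label{lem:parabola}
If the machine halts on $(m,0)$, then any sets satisfying {\rm (C1)--(C3)} and $(0,0,m,0)\in X_{r_0}$ have $0\in H$. Otherwise, there are convex such sets with $0\notin H$.
\end{lemma}

\begin{proof}
Let $c(t)$ be the pair of counters at time $t$. If the machine halts at time $t$, then (C1) gives $(t,t^2,c(t))\in X_{r_1}$. Then (C2) and (C3) give $0\in H$.

Suppose it does not halt. Let $H$ consist of the points with positive defect. Let $X_r$ consist of the points with positive defect and $0\leq c_1,c_2\leq t+m$, together with the points $(t,t^2,c(t))$ for the times $t$ at which the state is $r$. Conditions (C1)--(C3) hold, and $0\notin H$. For $t_0\in\Z$ consider the affine function
$$
\ell_{t_0}=y-2t_0t+t_0^2=(y-t^2)+(t-t_0)^2.
$$
The set $H$ is the intersection of the half-spaces $\ell_{t_0}\geq1$, so it is convex.

Now let $z=(t_0,y_0,c')\notin X_r$. We find a half-space which contains $X_r$ but not $z$. All points of $X_r$ satisfy $0\leq c_1,c_2\leq t+m$. So we may assume that $z$ does too, and then $\ell_{t_0}(z)\leq0$. On $X_r$ we have $\ell_{t_0}\geq1$, except at the point $(t_0,t_0^2,c(t_0))$ if it is present, where $\ell_{t_0}=0$. So $\ell_{t_0}\geq0$ or $\ell_{t_0}\geq1$ will do, unless this point is present and $y_0=t_0^2$.

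In that case $c'\neq c(t_0)$. All points of $X_r$ satisfy
$$
|c_i-c_i(t_0)|\leq(t_0+m+1)\,\ell_{t_0},\qquad i=1,2.
$$
Indeed, both sides vanish at the exceptional point. Elsewhere the left-hand side is at most $t_0+m+|t-t_0|$, while $\ell_{t_0}\geq\max(1,|t-t_0|)$. The point $z$ violates one of these four linear inequalities.
\end{proof}

\begin{theorem}\label{th:bicyclic}
If $\V$ contains the bicyclic monoid or $\mathcal C_1$, then the word problem is undecidable in $\V$.
\end{theorem}

\begin{proof}
Conditions (C1)--(C3) are finitely many inclusions $\varphi(X\cap G)\subseteq Y$. Here $X$ and $Y$ are among the unknown sets, $\varphi$ is an affine map, and $G$ is defined by a guard. Each graph $D=\{(z,\varphi(z))\colon z\in G\}\subseteq\Z^8$ is convex and has the form $v_0+\N v_1+\dots+\N v_l$. The same is true of the diagonal $\Delta=\{(z,z)\colon z\in\Z^4\}$.

We define a monoid $M$ by a finite presentation relative to $\V$. (For a variety of semigroups, the identity is added as a generator.) Take eight commuting units and their inverses as generators; they give a morphism $z\mapsto a^z$ from $\Z^8$ to $M$. For a projection $e$, the element $e[z]=a^zea^{-z}=(a^ze)^+$ is again a projection. The other generators are projections: $o$, $e_\Delta$, one $e_D$ for each graph $D$, and $e_X$, $\bar e_X$ for each unknown set $X$. We impose the following relations.
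\begin{itemize}
\item $e_X=e_X[v]$ for the basis vectors $v$ of $0\times\Z^4$, and $\bar e_X=\bar e_X[v]$ for the basis vectors $v$ of $\Z^4\times0$.
\item $o\leq e_D[v_0]$ and $e_D\leq e_D[v_i]$ for $1\leq i\leq l$, for each graph $D$ and for $D=\Delta$.
\item $e_Xe_D\leq\bar e_Y$ and $\bar e_Ye_\Delta\leq e_Y$, for each inclusion $\varphi(X\cap G)\subseteq Y$ with graph $D$.
\end{itemize}
Put $\iota_m=o\cdot e_{X_{r_0}}[((0,0,m,0),0)]$. We claim that $\iota_m\leq e_H$ if and only if the machine halts on $(m,0)$.

Interpret each unknown set $X$ as $\{z\in\Z^4\colon\iota_m\leq e_X[(z,0)]\}$. If $z\in X\cap G$, the relations show successively that $\iota_m$ lies below
$$
(e_Xe_D)[(z,\varphi(z))],\quad \bar e_Y[(z,\varphi(z))],\quad (\bar e_Ye_\Delta)[(\varphi(z),\varphi(z))],\quad e_Y[(\varphi(z),0)].
$$
So these sets satisfy (C1)--(C3), and $(0,0,m,0)\in X_{r_0}$. If the machine halts, Lemma~\ref{lem:parabola} gives $\iota_m\leq e_H$.

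If it does not halt, take the convex sets of Lemma~\ref{lem:parabola}. Send $a^z$ to $(\Z^8,z)\in\mathcal C_8$. Send $o$, $e_D$, $e_X$ and $\bar e_X$ to the projections with first components $\{0\}$, $D$, $X\times\Z^4$ and $\Z^4\times X$. All the relations hold, and $\mathcal C_8\in\V$ by Lemma~\ref{lem:convex}, so this defines a morphism from $M$. The image of $\iota_m$ is $(\{0\},0)$, which is not below the image of $e_H$.
\end{proof}

\begin{remark}
The monoid $\mathcal C_1$ is perfect and satisfies $\mx{(xy)}=\mx{(yx)}$. So Theorem~\ref{th:bicyclic} applies to each of the five varieties of $F$-birestriction monoids in \cite{KLF}, even after this identity is added. The maximum reduced quotients are then commutative monoids, so the undecidability comes from the projections alone.
\end{remark}

\end{document}
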